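\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\tr}{\operatorname{tr}}

\title{Causal orders compatible with finite-dimensional\\local observable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Entropy bounds suggest that a bounded region holds only finitely many independent observables. Raasakka showed that its operational topology is an atomistic Boolean algebra if the local algebras are matrix algebras, and their family is closed under intersections and commutants. We determine exactly which causal structures admit such algebras. Let spacetime be any partially ordered set with a time function, discrete or not, and let spacelike observables commute. Then the algebras exist if and only if (i) the number of mutually spacelike events has a finite maximum $w$, and (ii) every maximal chain meets every maximal antichain. The least possible Hilbert space dimension is $2^w$, and it is attained by generic unitary dynamics.
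\end{abstract}

\section{Introduction}
In this paper we characterize the causal structures on which physics can be locally finite-dimensional. Bekenstein's entropy bound \cite{Bekenstein} motivates the hypothesis that the observables of a bounded region form a matrix algebra $\M_n$ (see \cite{Bao}). In the algebraic approach to quantum field theory (QFT) \cite{Haag}, inclusions of local algebras mirror inclusions of causally complete regions. A restriction on the algebras is therefore also a restriction on spacetime.

Raasakka \cite{Raasakka} studied this restriction under three assumptions: the local algebras are finite-dimensional factors, their intersections are local, and their commutants are local. He concluded that the operational topology, built from down-sets of local algebras, is an atomistic Boolean algebra. This is only a necessary condition, and we will see that it holds for every family of subalgebras of a finite-dimensional algebra. It does not tell us which spacetimes satisfy the three assumptions. Nor is it evident that they allow any extended dynamics. For example, $\M_2\otimes1$ and its conjugate by a controlled-$Z$ gate intersect in a two-dimensional abelian algebra, so that a single gate can already violate them.

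We replace the necessary condition by a necessary and sufficient one. Whereas \cite{Raasakka} treats the lattice of causally complete regions abstractly in the finite-dimensional case, we take it to come from a causal order on a set of events, and require spacelike observables to commute. We assume neither a manifold nor discreteness. Our main result, Proposition \ref{prop:main}, is that the three assumptions can be met exactly when the order has finite width $w$ and every maximal spacelike set is a Cauchy slice. In that case $w$ qubits are necessary and sufficient.

The closest earlier work concerns causal sets \cite{BLMS}, where discreteness is postulated. Hawkins, Markopoulou and Sahlmann \cite[Section 6]{HMS} formulated essentially the same axioms on a causal set, and showed that they yield a quantum causal history, but did not determine when they can be satisfied. Livine and Terno \cite{LT} related unitary evolution in such histories to quantum circuits, and van der Lugt and Lorenz \cite{LL} characterized the no-influence constraints on a unitary that can always be displayed by a unitary circuit. These two results do not concern the intersections of the algebras of arbitrary regions. On the order-theoretic side, lattices of causally closed sets are known to be orthomodular for the chronological relation of a spacetime \cite{Casini}, and for N-dense interval-finite orders \cite{BPR}. For finite orders, Jen\v{c}a \cite{Jenca} showed that orthomodularity is equivalent to N-freeness, which by Grillet's theorem \cite{Grillet} means that every maximal chain meets every maximal antichain. The necessity of our condition for finite orders can be deduced from these two theorems.

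The main work lies in the converse, which to our knowledge is new even for finite orders. We prove that, in any qubit circuit with generic gates, the observables on a set of wires generate those of its whole causal completion. This is a discrete relative of the timelike tube theorem of Borchers and Araki \cite{Borchers,Araki}. The case of a single gate is close to results of Dykema and Torres-Ayala on two matrix subalgebras in generic position \cite{DT}.

The paper is organized as follows. In Section \ref{sec:nets} we define causal spaces and state the assumptions on their local algebras. In Section \ref{sec:main} we derive the necessary condition, and prove its sufficiency, first for finite circuits and then in general. We also identify the only way in which a continuum of events can survive. Section \ref{sec:summary} collects the results and the remaining questions.

\section{Causal spaces and nets of local algebras}\label{sec:nets}
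We keep from Lorentzian geometry only the causal order and the existence of a global time.
\begin{definition}
A \emph{causal space} is a non-empty partially ordered set $X$ of \emph{events} that admits a function $t:X\to\mathbb{R}$ with $t(x)<t(y)$ whenever $x<y$. Events $x,y$ are \emph{related} if $x\leq y$ or $y\leq x$, and \emph{spacelike} otherwise. A \emph{worldline} is a maximal chain, and a \emph{slice} is a maximal antichain. A slice is \emph{Cauchy} if it meets every worldline. The \emph{width} of $X$ is the supremum of the sizes of its antichains.
\end{definition}
All countable orders and all subsets of globally hyperbolic spacetimes are examples. A chain embeds into $\mathbb{R}$ through $t$. It therefore has at most continuum many events, and a countable subset such that each of its events lies (weakly) between two members of that subset. We will also use Dilworth's theorem \cite{Dilworth}: a partially ordered set of finite width $w$, finite or infinite, is a union of $w$ chains.

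\begin{definition}
For $Z\subset X$, let $Z^c$ be the set of events spacelike to all events of $Z$. A \emph{region} is a causally complete set, $S=S^{cc}$.
\end{definition}
The regions are exactly the sets of the form $Z^c$. They include $\emptyset$ and $X$, and they are closed under intersections. They are also convex: if $x<y<x'$ with $x,x'\in Z^c$, then $y\in Z^c$.

\begin{definition}
The \emph{epochs} of a causal space are the connected components of the graph that joins spacelike events.
\end{definition}
An event outside an epoch $K$ is related to all events of $K$. Since it cannot lie between two spacelike events, it is before all of $K$ or after all of $K$. Hence, of any two epochs, one entirely precedes the other.

Let us now assign a $C^*$-algebra $\A(S)$ to each region $S$, all with a common unit. The first four assumptions are those of \cite{Raasakka}, and the fifth is Einstein causality.
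\begin{assumption}\label{ass:iso}
$S\subset T$ if and only if $\A(S)\subset\A(T)$.
\end{assumption}
\begin{assumption}\label{ass:fin}
$\A(X)=\M_n$ for some $n$, and every $\A(S)$ is a factor.
\end{assumption}
\begin{assumption}\label{ass:int}
Every intersection $\A(S)\cap\A(T)$ is the algebra of a region.
\end{assumption}
\begin{assumption}\label{ass:com}
Every commutant $\A(S)'$ in $\A(X)$ is the algebra of a region.
\end{assumption}
\begin{assumption}\label{ass:loc}
$\A(S)$ commutes with $\A(S^c)$.
\end{assumption}
We call an assignment with these five properties a \emph{matrix net} on $X$.

Before using them, we recall the topology of \cite{Raasakka}. Let $\mathcal{L}$ be a partially ordered set with least element $0$. For a non-empty down-set $\omega\subset\mathcal{L}$, let $\omega^*$ be the largest down-set with $\omega\cap\omega^*=\{0\}$. The operational topology is the lattice of down-sets with $\omega^{**}=\omega$. This is the familiar regular open algebra of a partial order, and the following is an instance of a standard fact about it.
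\begin{proposition}\label{prop:bool}
Let $\mathcal{L}$ be any family of subalgebras of a finite-dimensional algebra that has a least member. Then its operational topology is isomorphic to the power set of the set of atoms of $\mathcal{L}$.
\end{proposition}
\begin{proof}
By finite-dimensionality, every non-zero element lies above an atom. Thus $\omega^*$ consists of the elements lying above no atom of $\omega$, and $\omega^{**}$ consists of the elements all of whose atoms lie in $\omega$. Sending $\omega$ to its set of atoms gives the isomorphism.
\end{proof}
The Boolean topology thus survives without Assumptions \ref{ass:int} and \ref{ass:com}, and with non-trivial centers. To extract what these assumptions do say about spacetime, we first put them in a more convenient form.
\begin{proposition}\label{prop:dual}
In a matrix net, $\A(\emptyset)=\mathbb{C}1$ and
\begin{equation}\label{eq:dual}
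\A(S\cap T)=\A(S)\cap\A(T)\,,\qquad \A(S^c)=\A(S)'\,.
\end{equation}
\end{proposition}
\begin{proof}
The algebra $\A(S)\cap\A(T)$ is local, so by Assumption \ref{ass:iso} it belongs to the greatest region contained in $S$ and $T$. Next, define $\theta$ by $\A(\theta S)=\A(S^c)'$. As a composite of two order-reversing bijections, $\theta$ is an order automorphism of the set of regions. Assumption \ref{ass:loc} gives $S\subset\theta S$. A proper inclusion would produce an infinite chain $S\subsetneq\theta S\subsetneq\theta^2S\subsetneq\cdots$, and hence an infinite chain of subalgebras of $\M_n$. So $\theta$ is the identity. Finally, $\A(\emptyset)=\A(X)'=\mathbb{C}1$.
\end{proof}

\section{Implications of finite-dimensionality for causal structure}\label{sec:main}

\subsection{Slices of a matrix net}
Given a matrix net, write $\A_x=\A(\{x\}^{cc})$ for the algebra of an event. The first step is that each slice factorizes the whole system.
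\begin{proposition}\label{prop:nec}
Suppose that $X$ carries a matrix net with $\A(X)=\M_n$. Then every slice $B$ satisfies $2^{|B|}\leq n$ and $\M_n\cong\bigotimes_{b\in B}\A_b$, and every slice is Cauchy.
\end{proposition}
\begin{proof}
By (\ref{eq:dual}) and Assumption \ref{ass:iso}, $\A_x$ is a non-trivial factor, and it commutes with $\A_y$ exactly when $x$ and $y$ are spacelike. Commuting subfactors of $\M_n$ generate their tensor product, so $2^{|B|}\leq n$. The commutant of this product is $\A(B^c)=\A(\emptyset)=\mathbb{C}1$, so the product is $\M_n$.

Let $B_x$ be the set of events in $B$ related to $x$. Since $\A_x$ commutes with the remaining tensor factors, $\A_x\subset\bigotimes_{b\in B_x}\A_b$. Consequently,
\begin{equation}\label{eq:overlap}
B_x\cap B_y\neq\emptyset\quad\text{whenever $x$ and $y$ are related.}
\end{equation}

Suppose that a worldline $C$ misses $B$. It splits into the part $C^-$ lying below some event of $B$ and the part $C^+$ lying above some event of $B$. For $x\in C^-$ we have $B_x=\{b\in B:b>x\}$, so these sets are nested, and likewise on $C^+$. As $B$ is finite, each non-empty part has an event with smallest $B_x$. Applying (\ref{eq:overlap}) to these one or two events gives $b\in B$ related to all of $C$. By maximality $b\in C$, a contradiction.
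\end{proof}

\subsection{Generic finite circuits}
For the converse we construct the algebras of single events, and let them generate the algebras of regions.
\begin{definition}
Let $X$ be a causal space with positive integer \emph{weights} $m(x)$. A \emph{representation} of $X$ on $N$ qubits is a family of unital $*$-homomorphisms $\pi_x:\M_{2^{m(x)}}\to\M_{2^N}$ whose ranges commute for spacelike events. We write $\pi[Z]$ for the unital algebra generated by the ranges of $\pi_x$, $x\in Z$.
\end{definition}
\begin{definition}
A \emph{circuit} is a finite acyclic directed multigraph, whose vertices are \emph{gates} and whose edges are \emph{wires}. A wire may lack a starting gate (an \emph{initial} wire), an ending gate (a \emph{final} wire), or both. Wires have positive integer weights, and at each gate the inputs and the outputs have the same positive total weight. Wires are ordered by directed paths.
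\end{definition}
Let a wire $x$ carry $m(x)$ qubits, and let $N$ be the total weight of the initial wires. Choose a unitary $u_g$ from the inputs to the outputs of each gate $g$. The Heisenberg picture gives
\begin{equation}
\pi_x(a)=V_x^*(a\otimes1)V_x\,,
\end{equation}
where $V_x$ is the composite of the gates before $x$. One may include further gates in $V_x$ as long as the gate ending $x$ is not among them. For spacelike $x,y$ we can therefore use a common $V$, which shows that $\pi$ is a representation.

The next proposition is the core of the construction. Its proof adds one qubit at a time, in the manner of an ear decomposition of a graph.
\begin{proposition}\label{prop:circ}
Let $\Gamma$ be a circuit on $N$ qubits.
\begin{itemize}
\item[(a)] If $x,y$ are related wires, then for some choice of unitaries the ranges of $\pi_x$ and $\pi_y$ do not commute.
\item[(b)] If $W$ is a set of wires with $W^c=\emptyset$, then for some choice of unitaries $\pi[W]=\M_{2^N}$.
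\end{itemize}
\end{proposition}
\begin{proof}
Given a directed path, we can choose the unitaries to be permutations of qubits that send the first qubit of each wire of the path to the first qubit of the next. We call this \emph{routing} a qubit along the path. The maps $\pi_x$ along the path then agree on the first qubit, which proves (a).

For (b), we first simplify the circuit. Suppose that some gate has no output that is $\leq$ a wire of $W$. All later gates share this property, so there is such a gate whose outputs are all final. Delete it together with its outputs. This changes neither $\pi[W]$ nor the order of the remaining wires. A gate with no input $\geq$ a wire of $W$ is treated symmetrically, which changes $\pi[W]$ only by a unitary conjugation. We may thus assume that every gate has an output $\leq$ some wire of $W$ and an input $\geq$ some wire of $W$. Since still $W^c=\emptyset$, every wire attached to no gate belongs to $W$.

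A \emph{strand} is a directed path from an initial wire to a final wire. We choose strands one after another. Let $m_j(x)$ be the number of the first $j$ strands that contain $x$, and let $\Gamma_j$ be the circuit on $j$ qubits formed by these strands, with weights $m_j$. We maintain $m_j\leq m$ and the following two properties, which are trivial for $j=0$.
\begin{itemize}
\item[(1)] Every gate of $\Gamma_j$ lies on a directed path in $\Gamma_j$ from a wire of $W$ to a wire of $W$.
\item[(2)] For some choice of unitaries on $\Gamma_j$, the representation $\rho$ of $\Gamma_j$ satisfies $\rho[W\cap\Gamma_j]=\M_{2^j}$.
\end{itemize}
Once $m_j=m$, property (2) is the claim. Suppose then that $m_j\neq m$.

\emph{Choice of the next strand.} Call a wire \emph{free} if $m_j(x)<m(x)$. By conservation of weight, a gate has a free input if and only if it has a free output. All wires at a gate outside $\Gamma_j$ are free. If some free wire is attached to no gate, take it as the new strand $\gamma$. Otherwise, pick a gate $g_0$ with a free wire, and grow $\gamma$ from $g_0$ in both directions along free wires. Going forward, leave each gate outside $\Gamma_j$ by an output that is $\leq$ a wire of $W$. Going backward, leave each such gate by an input that is $\geq$ a wire of $W$.

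Call the wires of $\gamma$ in $W$ and the gates of $\gamma$ in $\Gamma_j$ its \emph{anchors}. From $g_0$ onward, a gate that is not an anchor is followed by a wire that is either in $W$ or not final. Since $\gamma$ is finite, every gate from $g_0$ onward has an anchor at or after it, and hence so does every gate of $\gamma$. Symmetrically, every gate of $\gamma$ has an anchor at or before it. Together with (1) for $\Gamma_j$, this proves (1) for $\Gamma_{j+1}$. In all cases $\gamma$ has an anchor.

\emph{Generation of the new qubit.} Take unitaries on $\Gamma_j$ as in (2), and let the new qubit travel along $\gamma$ without interacting. If $\gamma$ contains a wire of $W$, then $W\cap\Gamma_{j+1}$ generates $\M_{2^j}\otimes\M_2$, and (2) follows.

Otherwise it generates $\M_{2^j}\otimes1$, and $\gamma$ passes through a gate $g$ of $\Gamma_j$. By (1) there is a path in $\Gamma_j$ from some $x\in W$ through $g$ to some $y\in W$. Let $p$ be the wire by which this path leaves $g$. With the Pauli matrices $\sigma_1,\sigma_2$ acting on the first qubit of $p$, define the bilinear forms
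\begin{equation}
f_k(a,a')=\tr\big(\rho_x(a)\,[\rho_p(\sigma_k),\rho_y(a')]\big)\,,\qquad k=1,2\,.
\end{equation}
If we route a qubit along the path, then on that qubit $f_k(a,a')=2^{j-1}\tr(\sigma_k[a',a])$, so that $f_1,f_2$ are linearly independent. Both this independence and the equality in (2) are guaranteed by the non-vanishing of suitable determinants. These are real-analytic functions, not identically zero, on the connected manifold of choices of unitaries. Hence we can choose $\rho$ with both properties.

Now replace the unitary at $g$ by its composite with $e^{i\epsilon H}$, where $H=\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2$ acts on the first qubit of $p$ and the new qubit as they leave $g$. In the resulting representation $\pi^\epsilon$ of $\Gamma_{j+1}$,
\begin{equation}
\pi^\epsilon_x(a)=\rho_x(a)\otimes1\,,\qquad
\pi^\epsilon_y(a')=e^{-i\epsilon\hat H}(\rho_y(a')\otimes1)e^{i\epsilon\hat H}\,,
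\end{equation}
where $\hat H=\sum_k\rho_p(\sigma_k)\otimes\sigma_k$. Suppose that $\pi^\epsilon[W\cap\Gamma_{j+1}]$ is a proper subalgebra for every $\epsilon>0$. Its commutant then contains a traceless element $q_\epsilon$ of norm one. Along a sequence $\epsilon\to0$ these elements converge. The limit commutes with $\M_{2^j}\otimes1$, so it equals $1\otimes q$ with $q\in\M_2$ traceless and non-zero.

Put $T_\epsilon=\pi_x^\epsilon(a)\pi_y^\epsilon(a')$. For any $h\in\M_2$,
\begin{equation}
\tr\big(q_\epsilon[T_\epsilon,1\otimes h]\big)=\tr\big([q_\epsilon,T_\epsilon](1\otimes h)\big)=0\,.
\end{equation}
Since $[T_0,1\otimes h]=0$, we can divide by $\epsilon$ and pass to the limit, which gives
\begin{equation}
\sum_{k=1}^2 f_k(a,a')\,\tr\big([q,\sigma_k]h\big)=0\qquad\text{for all }a,a',h\,.
\end{equation}
By linear independence, $q$ commutes with $\sigma_1$ and $\sigma_2$. It is therefore a scalar, which is a contradiction. This proves (2) for $\Gamma_{j+1}$.
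\end{proof}

\subsection{Infinite causal spaces}
A general causal space may have infinitely many, even uncountably many, events between two slices, so we cannot simply multiply gates in time order. We will instead build a family of representations in which each event depends on only finitely many parameters.
\begin{definition}
An \emph{$N$-qubit space} is a weighted causal space in which every slice is Cauchy and has total weight $N$.
\end{definition}
Such a space has width at most $N$, and so at most continuum many events. In any of its representations on $N$ qubits, a slice $B$ gives an isomorphism $\pi_B:\bigotimes_{b\in B}\M_{2^{m(b)}}\to\M_{2^N}$, because the domain is simple and the dimensions agree.

Write $B(C)$ for the event in which a slice $B$ meets a worldline $C$. An event $x\in C$ is \emph{before} $B$, meaning below one of its events, exactly when $x<B(C)$, and similarly for \emph{after}. We order slices by comparing them on all worldlines. The maximal elements of $B\cup B'$ form an antichain that contains $\max\{B(C),B'(C)\}$ for every $C$. An antichain that meets every worldline is a slice. Thus any two slices have a pointwise maximum $B\vee B'$, and likewise a pointwise minimum $B\wedge B'$.

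\begin{definition}
A \emph{circuit in $X$} is the union $F$ of slices $B_0<\cdots<B_r$, $r\geq0$, such that every event of $B_{i-1}\setminus B_i$ precedes every event of $B_i\setminus B_{i-1}$.
\end{definition}
We regard these two sets as the inputs and the outputs of the $i$th gate. They have equal weight, and each event of $F$ belongs to consecutive slices, so $F$ is the set of wires of a circuit. The order by directed paths is the order inherited from $X$. Indeed, paths increase in $X$, and if $x<y$ in $F$ lie on a worldline $C$, then the events $B_i(C)$ form a directed path through both.

\begin{proposition}\label{prop:slab}
Let $X$ be an $N$-qubit space with a single epoch. There are slices $D_i$, $i\in\mathbb{Z}$, with $D_i\leq D_{i+1}$ and $D_i\cap D_{i+1}\neq\emptyset$, such that $X$ is the union of the slabs
\begin{equation}
X_i=\{x\in X: x\text{ is neither before }D_i\text{ nor after }D_{i+1}\}\,.
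\end{equation}
Each slab is an $N$-qubit space, its slices are slices of $X$, and one of its events is spacelike to all the others.
\end{proposition}
\begin{proof}
Given a slice $D$ and an event $x$, choose $y_0\in D,y_1,\ldots,y_r=x$ with consecutive events spacelike. Put $E_0=D$, and extend $\{y_{j-1},y_j\}$ to a slice $E_j$. The slices $E_0\vee\cdots\vee E_j$ increase with $j$, and $x$ is not after the last of them. Those with indices $j$ and $j+1$ share an event, because $E_j$ and $E_{j+1}$ agree on a worldline through $y_j$.

Since $X$ is a finite union of chains, it has a countable subset such that every event lies between two of its members. Starting from any slice $D_0$, apply the construction to these members in turn, repeating slices if necessary. This gives $D_i$ for $i>0$, and minima give $D_i$ for $i<0$. Comparison along a worldline shows that every event lies in a slab.

Let $E$ be a slice of $X_i$, and extend it to a slice $B$ of $X$. Then $(B\vee D_i)\wedge D_{i+1}$ is a slice of $X$ that lies in $X_i$ and contains $E$, so it equals $E$. Every worldline of $X_i$ is of the form $C\cap X_i$ for a worldline $C$ of $X$, and hence meets $E$. Finally, an event below $b\in D_i\cap D_{i+1}$ is before $D_i$, and an event above $b$ is after $D_{i+1}$. So $b$ is spacelike to the rest of $X_i$.
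\end{proof}

\begin{definition}
Let $u=(u_\lambda)$ range over tuples of unitary matrices of fixed sizes, with at most continuum many indices $\lambda$. A family of representations $\pi^u$ is \emph{polynomial} if the matrix coefficients of each $\pi^u_x$ are polynomials over $\mathbb{Q}$ in finitely many entries of the $u_\lambda$ and their complex conjugates. It is \emph{full} if every finite subset of $X$ lies in a circuit $F$ in $X$ such that every representation of $F$ on $N$ qubits is the restriction of some $\pi^u$.
\end{definition}
\begin{proposition}\label{prop:fam}
Every $N$-qubit space has a full polynomial family of representations on $N$ qubits.
\end{proposition}
\begin{proof}
We use induction on $N$, and for each $N$ treat three cases in turn.

First, let some event $b$ be spacelike to all the others. Then $Y=X\setminus\{b\}$ is empty or an $(N-m(b))$-qubit space, which has a full polynomial family $\rho^u$. With a new parameter $v\in U(2^N)$, set
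\begin{equation}
\pi_b(a)=v(a\otimes1)v^*\,,\qquad \pi_y(a)=v(1\otimes\rho^u_y(a))v^*\quad(y\in Y)\,.
\end{equation}
If $F$ is a circuit in $Y$, then $F\cup\{b\}$ is a circuit in $X$; for $Y=\emptyset$ we use the circuit $\{b\}$. In any representation of it, $\pi_b$ is unitarily equivalent to $a\mapsto a\otimes1$, and the other ranges lie in the commutant. Hence the family is full.

Second, let $X$ have a single epoch. By Proposition \ref{prop:slab} and the first case, each slab $X_i$ has a full polynomial family $\rho^i$. We give these families independent parameters. Define automorphisms $\alpha_i$ of $\M_{2^N}$ by
\begin{equation}
\alpha_0=\mathrm{id}\,,\qquad \alpha_i\circ\rho^i_{D_i}=\alpha_{i-1}\circ\rho^{i-1}_{D_i}\,,
\end{equation}
and put $\pi_x=\alpha_i\circ\rho_x^i$ for $x\in X_i$. This is well defined, since an event of $X_i\cap X_j$, $i<j$, belongs to all of $D_{i+1},\ldots,D_j$. It is polynomial, since the inverse of a $*$-isomorphism of matrix algebras is its Hilbert--Schmidt adjoint.

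We check that the ranges commute for spacelike $x\in X_i$ and $y\in X_j$ by induction on $j-i\geq0$. The case $j=i$ is clear. For $j>i$, the range of $\pi_y$ lies in the algebra generated by the events $b\in D_j$ related to $y$, and these satisfy $b\leq y$. Each such $b$ is spacelike to $x$: the relation $x\leq b$ would imply $x\leq y$, and $b<x$ would put $x$ after $D_j$. As $b\in X_{j-1}$, the induction hypothesis applies.

A finite set $Z$ lies in slabs $X_{-r},\ldots,X_r$. Apply the fullness of $\rho^i$ to $(Z\cap X_i)\cup D_i\cup D_{i+1}$. The resulting circuit $F_i$ begins with $D_i$ and ends with $D_{i+1}$, so the $F_i$ concatenate to a circuit $F\supset Z$. Given a representation of $F$, choose the parameters so that $\rho^i$ agrees with it on $F_i$. Then $\alpha_i=\mathrm{id}$ for $|i|\leq r$, and $\pi$ agrees with it on $F$.

Third, let $X$ be arbitrary. Its epochs are $N$-qubit spaces, whose slices are exactly the slices of $X$. Take a full polynomial family for each epoch, with independent parameters. There are still at most continuum many parameters, and no commutation is required between different epochs. Circuits in finitely many epochs concatenate to a circuit in $X$, because the last slice of one entirely precedes the first slice of the next. Thus the combined family is full.
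\end{proof}

There may be continuum many conditions to satisfy, so choosing the parameters at random is not enough. We choose them algebraically independent instead.
\begin{proposition}\label{prop:suff}
Every $N$-qubit space $X$ has a representation $\pi$ on $N$ qubits such that, for every $Z\subset X$, the algebra $\pi[Z]$ is a factor and
\begin{equation}\label{eq:tube}
\pi[Z]'=\pi[Z^c]\,,\qquad\pi[Z]=\pi[Z^{cc}]\,.
\end{equation}
Moreover, $\A(S)=\pi[S]$ is a matrix net with $\A(X)=\M_{2^N}$.
\end{proposition}
\begin{proof}
Take the family of Proposition \ref{prop:fam}, and put $u_\lambda=(1+iH_\lambda)(1-iH_\lambda)^{-1}$ with $H_\lambda$ Hermitian. Choose the real coordinates of all the $H_\lambda$ algebraically independent over $\mathbb{Q}$. This is possible because $\mathbb{R}$ has transcendence degree continuum. Suppose that a polynomial over $\mathbb{Q}$ in the entries and their conjugates vanishes at this $u$. Then it vanishes identically as a rational function of the $H_\lambda$. Since Cayley transforms are dense in the unitary group, it vanishes at every tuple of unitaries. Hence $\pi=\pi^u$ satisfies every such polynomial inequation that some member of the family satisfies.

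Let $x,y$ be related. By fullness and Proposition \ref{prop:circ}(a), their ranges fail to commute in some member of the family. This is witnessed by an entry of a commutator of images of matrix units, so they fail to commute in $\pi$. It follows that, for all $Z\subset X$,
\begin{equation}\label{eq:detect}
Z^c=\{x\in X:\pi[\{x\}]\subset\pi[Z]'\}\,.
\end{equation}

Next let $Z$ be finite, and let $F\supset Z$ be a circuit given by fullness. No wire of $F$ is spacelike to all of $W=Z\cup(Z^c\cap F)$, since such a wire would itself belong to $W$. By Proposition \ref{prop:circ}(b), $W$ generates $\M_{2^N}$ in some member of the family. This is witnessed by the determinant of $4^N$ words in images of matrix units, so it also holds in $\pi$. Thus
\begin{equation}\label{eq:gen}
\pi[Z\cup Z^c]=\M_{2^N}\,.
\end{equation}
For infinite $Z$, choose a finite $Z_0\subset Z$ with $\pi[Z_0]=\pi[Z]$. Then $Z_0^c=Z^c$ by (\ref{eq:detect}), so (\ref{eq:gen}) holds for $Z$ as well.

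The algebras $\pi[Z]$ and $\pi[Z^c]$ commute and together generate $\M_{2^N}$. Their centers are therefore trivial, and they form a tensor factorization of $\M_{2^N}$. This gives the first equation in (\ref{eq:tube}), and applying it twice gives the second.

It remains to check Assumptions \ref{ass:iso} and \ref{ass:int}. For a region $S$, equation (\ref{eq:detect}) with $Z=S^c$ reads $S=\{x:\pi[\{x\}]\subset\pi[S]\}$, which gives the former. The latter follows from
\[
\pi[S]\cap\pi[T]=\pi[S^c\cup T^c]'=\pi[(S^c\cup T^c)^c]=\pi[S\cap T]\,.\qedhere
\]
\end{proof}

\subsection{Characterization of the causal structure}
We can now combine the two directions.
\begin{proposition}[Main result]\label{prop:main}
A causal space $X$ carries a matrix net if and only if it has finite width $w$ and every slice is Cauchy. In that case every matrix net has $\A(X)=\M_n$ with $n\geq2^w$, and there is one with $n=2^N$ for every $N\geq w$.
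\end{proposition}
\begin{proof}
Necessity and the bound are Proposition \ref{prop:nec}. Conversely, let $N\geq w$. By Dilworth's theorem $X$ is covered by $N$ worldlines, not necessarily distinct. Let $m(x)$ count those through $x$. Each slice meets each of them exactly once, so $X$ is an $N$-qubit space, and Proposition \ref{prop:suff} applies.
\end{proof}
\begin{corollary}\label{cor:circ}
In any matrix net, every finite set of events lies in a circuit in $X$. At each of its gates, the algebras of the inputs and of the outputs are two tensor factorizations of the same factor.
\end{corollary}
\begin{proof}
The weights just constructed make $X$ an $N$-qubit space, so Proposition \ref{prop:fam} supplies the circuit. By Proposition \ref{prop:nec}, both tensor products at the $i$th gate equal the commutant of $\bigotimes_{b\in B_{i-1}\cap B_i}\A_b$.
\end{proof}
Unitary circuit dynamics is thus a consequence of the assumptions. Conversely, the wires of any circuit satisfy the criterion. A worldline missing a slice $B$ would pass through a gate from an input $x<b$ to an output $y>b'$, with $b,b'\in B$. That gate would then lie on a path from $b'$ to $b$, which is impossible.

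The criterion does exclude natural discrete spacetimes. In the light-cone grid $\{0,1,2\}^2$ with the product order, the slice $\{(0,1),(2,0)\}$ misses every worldline through $(1,0)$ and $(1,1)$. This causal space carries no matrix net of any dimension, although its operational topology is a finite Boolean algebra.

\subsection{Granularity of time}
Proposition \ref{prop:main} does not make $X$ countable. For example, order $\mathbb{R}\times\{0,1\}$ by $(s,i)<(s',i')$ if $s<s'$. This space carries a matrix net on two qubits, in which each of the continuum many events is a minimal region. We now show that an uncountable set of events can only arise from isolated subsystems of this kind. For this we need none of Assumptions \ref{ass:fin}--\ref{ass:loc}.
\begin{definition}
A set $M\subset X$ is \emph{autonomous} if each event outside $M$ is before all of $M$, after all of $M$, or spacelike to all of $M$. A \emph{clock} is an autonomous set that, as a causal space, has infinitely many epochs.
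\end{definition}
Autonomous sets are the modules of Gallai's decomposition theory \cite{Gallai}. A clock passes through infinitely many stages, which no outside event can tell apart by its causal relations.
\begin{proposition}\label{prop:time}
Let Assumption \ref{ass:iso} hold, and let $S$ be a non-empty region with $\dim\A(S)<\infty$. Then $S$ has finite width $k$, and is a countable union of single events and clocks. If $S$ contains no clock, then every chain in $S$ embeds into the lexicographically ordered set $\{1,\ldots,r\}\times\mathbb{Z}^{k-1}$ for some $r$.
\end{proposition}
\begin{proof}
A chain of regions in $S$ has at most $\ell=\dim\A(S)$ members. Mutually spacelike events $x_1,x_2,\ldots$ give strictly increasing regions $\{x_1,\ldots,x_j\}^{cc}$, so $k\leq\ell$.

We claim that only finitely many sets occur as $P_z=\{x\in S:x<z\}$ or $Q_z=\{x\in S:x>z\}$ with $z\notin S$. Such a $z$ is related to some $y\in S^c$. Consider those with $z\geq y$, the other case being symmetric. Then $Q_z=\emptyset$, and $S\setminus P_z=S\cap\{z\}^c$ is a region. On a chain $C\subset S$, the sets $P_z\cap C$ are initial segments. If they strictly increase along $z_1,z_2,\ldots$, then the regions $S\cap\{z_1,\ldots,z_j\}^c$ strictly decrease. So there are at most $\ell$ such segments. Since $S$ is a union of $k$ chains, the claim follows.

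Each $P_z$ or $Q_z$ cuts the linearly ordered set of epochs of $S$ at one place, splitting at most one epoch. We can therefore divide the epochs into finitely many intervals, each of which is either a single epoch or is split by none of these sets. The union of an infinite interval is a clock. Hence $S$ consists of finitely many clocks and finitely many further epochs.

We now use induction on $k$. For $k=1$ the epochs are single events, and we are done. Otherwise, let $K$ be an epoch of $S$ with more than one event, and $C$ a chain in $K$. For $y\in K$, the region $S_y=S\cap\{y\}^c$ has width less than $k$. Given $a\leq b$ in $C$, choose $y_0=a,\ldots,y_s=b$ in $K$, $s\geq1$, with consecutive events spacelike. Every $x\in C$ with $a\leq x\leq b$ lies in some $S_{y_i}$. Indeed, if $x$ were related to all the $y_i$, then $y_i\leq x$ would force $y_{i+1}<x$, and so $b<x$.

Thus each bounded interval of $C$ is covered by finitely many of the intervals $C\cap S_y$. Moreover, $C$ is a concatenation, indexed by $\mathbb{Z}$, of bounded and possibly empty intervals. It follows that $K$ is covered by countably many $S_y$, which gives the first assertion by induction. If there are no clocks, then by induction each bounded interval of $C$ embeds into finitely many consecutive copies of $\mathbb{Z}^{k-2}$. Hence $C$ embeds into $\mathbb{Z}^{k-1}$. As $S$ then has finitely many epochs, the second assertion follows.
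\end{proof}
This bears on the continuous spacetime transformations considered in \cite{Raasakka}.
\begin{corollary}\label{cor:sym}
Let Assumption \ref{ass:iso} hold, with the local algebras acting on a common Hilbert space. Suppose that $X$ has no clock, and is a countable union of regions with finite-dimensional algebras. If a strongly continuous one-parameter unitary group permutes the local algebras, then it maps each finite-dimensional local algebra to itself.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:time}, $X$ is countable. A region with a finite-dimensional algebra has no infinite chain of subregions, so it equals $Z^{cc}$ for a finite $Z$. There are therefore only countably many such regions. The stabilizer of one of their algebras is a closed subgroup of $\mathbb{R}$ of countable index, and hence is all of $\mathbb{R}$.
\end{proof}

\section{Summary and discussion}\label{sec:summary}
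We asked which causal orders support local algebras with the properties postulated in \cite{Raasakka}, together with Einstein causality (Assumptions \ref{ass:iso}--\ref{ass:loc}). The atomistic Boolean topology found there follows from finite-dimensionality alone (Proposition \ref{prop:bool}). The full set of assumptions can be satisfied exactly when two conditions hold (Proposition \ref{prop:main}):
\begin{enumerate}
\item The number of mutually spacelike events has a finite maximum $w$.
\item Every worldline meets every slice.
\end{enumerate}
The least Hilbert space dimension is then $2^w$. Every finite set of events lies in a quantum circuit (Corollary \ref{cor:circ}), and a generic choice of dynamics satisfies all the assumptions at once (Proposition \ref{prop:suff}). We also found that finite-dimensionality leaves only countably many events outside clocks, and that in the absence of clocks no continuous symmetry can move a region with a finite-dimensional algebra (Proposition \ref{prop:time} and Corollary \ref{cor:sym}).

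Some questions remain open. We have found the least dimension of a matrix net on $X$, but not all possible dimensions. By Proposition \ref{prop:nec}, $n$ must have at least $w$ prime factors, counted with multiplicity. We do not know whether this suffices, since our choice of strands uses the freedom to exchange qubits at a gate. We have also not classified families of subfactors that come from no causal order. Finally, gauge theories call for local algebras with non-trivial centers. Proposition \ref{prop:time} covers these, but the proof of Proposition \ref{prop:nec} does not, and it would be interesting to know which further causal structures they allow.

\begin{thebibliography}{99}
\bibitem{Bekenstein} J.~D.~Bekenstein, \emph{Universal upper bound on the entropy-to-energy ratio for bounded systems}, Phys.\ Rev.\ D \textbf{23} (1981) 287.
\bibitem{Bao} N.~Bao, S.~M.~Carroll and A.~Singh, \emph{The Hilbert space of quantum gravity is locally finite-dimensional}, Int.\ J.\ Mod.\ Phys.\ D \textbf{26} (2017) 1743013.
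\bibitem{Haag} R.~Haag, \emph{Local Quantum Physics}, 2nd ed., Springer, 1996.
\bibitem{Raasakka} M.~Raasakka, \emph{Spacetime granularity from finite-dimensionality of local observable algebras}, arXiv:1908.09293.
\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.~D.~Sorkin, \emph{Space-time as a causal set}, Phys.\ Rev.\ Lett.\ \textbf{59} (1987) 521.
\bibitem{HMS} E.~Hawkins, F.~Markopoulou and H.~Sahlmann, \emph{Evolution in quantum causal histories}, arXiv:hep-th/0302111.
\bibitem{LT} E.~R.~Livine and D.~R.~Terno, \emph{Quantum causal histories in the light of quantum information}, arXiv:gr-qc/0611135.
\bibitem{LL} T.~van der Lugt and R.~Lorenz, \emph{Unitary causal decompositions: a characterisation via lattice theory}, arXiv:2508.11762.
\bibitem{Casini} H.~Casini, \emph{The logic of causally closed spacetime subsets}, arXiv:gr-qc/0205013.
\bibitem{BPR} L.~Bernardinello, L.~Pomello and S.~Rombol\`a, \emph{Orthomodular lattices induced by the concurrency relation}, arXiv:0911.2319.
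\bibitem{Jenca} G.~Jen\v{c}a, \emph{N-free posets and orthomodularity}, arXiv:2401.12749.
\bibitem{Grillet} P.~A.~Grillet, \emph{Maximal chains and antichains}, Fund.\ Math.\ \textbf{65} (1969) 157.
\bibitem{Borchers} H.-J.~Borchers, \emph{\"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre}, Nuovo Cimento \textbf{19} (1961) 787.
\bibitem{Araki} H.~Araki, \emph{A generalization of Borchers theorem}, Helv.\ Phys.\ Acta \textbf{36} (1963) 132.
\bibitem{DT} K.~Dykema and F.~Torres-Ayala, \emph{Primitivity of unital full free products of residually finite dimensional $C^*$-algebras}, J.\ Funct.\ Anal.\ \textbf{267} (2014) 4519.
\bibitem{Dilworth} R.~P.~Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann.\ of Math.\ \textbf{51} (1950) 161.
\bibitem{Gallai} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math.\ Acad.\ Sci.\ Hungar.\ \textbf{18} (1967) 25.
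\end{thebibliography}

\end{document}
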